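# Morse-Conley-Floer homology via stable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rot and Vandervorst attach a homology theory to an isolated invariant set of a smooth flow by counting gradient lines of a perturbed Lyapunov function. We give a short proof of their theorem that this homology is well defined, equals the relative homology of any isolating block, is invariant under continuation, and satisfies the Morse-Conley relations. All these statements are derived from one group, the singular homology of a neighborhood relative to the complement of the stable set. Lyapunov functions and blocks come from an explicit integral. The proof uses no gluing of orbits and assumes nothing from Conley index theory.

*AMS Subject Class:* 37B30, 37C10, 58E05

*Keywords:* Morse homology, Lyapunov functions, isolating blocks, stable sets

## 1. Introduction

This paper gives a short, self-contained proof of the main theorem of Rot and Vandervorst [RV]. We begin with the objects that enter the statement. Homology has integer coefficients throughout.

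### 1.1. Morse homology

Let $\phi_t=\phi(t,\cdot)$ be a smooth flow, with vector field $X$, on an $m$-manifold $M$ without boundary. For $N\subset M$ let $\operatorname{Inv}(N,\phi)$ be the union of the orbits contained in $N$. If $N$ is compact and $S=\operatorname{Inv}(N,\phi)$ lies in $\operatorname{Int}N$, then $N$ is an *isolating neighborhood* of the *isolated invariant set* $S$. In this notation a vector field may stand for its flow.

A function $f$ and a metric $g$ form a *Morse-Smale pair on $N$* if:

- $N$ is an isolating neighborhood for $-\nabla_g f$;
- the critical points of $f$ in $N$ are non-degenerate;
- $W^u(x)$ and $W^s(y)$ are transverse along every orbit in $N$ from a critical point $x$ to a critical point $y$.

Write $|x|$ for the Morse index. Let $\mathfrak o$ be a choice of orientations of the unstable manifolds; it coorients the stable manifolds. For small $\epsilon>0$ the set $\Delta(x)=W^u(x)\cap\{f\ge f(x)-\epsilon\}$ is an oriented disc, whose boundary meets each non-constant orbit from $x$ once. For $|y|=|x|-1$ let $n_N(x,y)$ be the signed number of points of $\partial\Delta(x)\cap W^s(y)$ whose orbits lie in $N$.

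The group $C_k(f,N)$ is freely generated by the critical points of index $k$ in $N$, and
$$\partial\langle x\rangle=\sum_{|y|=|x|-1}n_N(x,y)\langle y\rangle .$$
Once $\partial^2=0$ is known, the homology is denoted by $HM_*(f,g,N,\mathfrak o)$.

### 1.2. Morse-Conley-Floer homology

Let $N$ be an isolating neighborhood of $S$. A *Lyapunov function on $N$* is a smooth function $f_\phi$ that is constant on $S$ and satisfies $Xf_\phi<0$ on $N\setminus S$.

We call $\mathcal Q=(f,g,N,\mathfrak o)$ a *Morse-Conley-Floer quadruple* for $(S,\phi)$ if $(f,g)$ is Morse-Smale on $N$ and is joined to some pair $(f_\phi,e)$ by a smooth homotopy of functions and metrics along which $N$ isolates the gradient flow. Here $f_\phi$ is a Lyapunov function on $N$ and $e$ is any metric. The homotopy is recorded as part of $\mathcal Q$, cf. Remark 5.2.

An isolating neighborhood $B$ is a *block* if its *exit set*
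$$B_-=\{p\in B \mid \phi([0,t],p)\not\subset B\text{ for every }t>0\}$$
is closed. The smooth isolating blocks of [WY] and [RV] are blocks in this sense, with the same exit set.

Two isolated invariant sets are *related by continuation* if they are joined by finitely many smooth paths of flows. Each path must have a fixed isolating neighborhood, and consecutive neighborhoods must isolate the same set where the paths meet.

A *Morse decomposition* of $S$ is a family of disjoint, non-empty, compact invariant sets $S_i\subset S$, indexed by a finite poset $I$, such that every other point $p\in S$ has $\omega(p)\subset S_i$ and $\alpha(p)\subset S_j$ for some $i<j$.

**Theorem 1.1** (Rot–Vandervorst). *Let $S$ be an isolated invariant set of $\phi$.*

*(i) Every isolating neighborhood of $S$ carries a Lyapunov function and a Morse-Conley-Floer quadruple. For every quadruple the counts $n_N(x,y)$ are finite and $\partial^2=0$.*

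*(ii) For any two quadruples there is a canonical isomorphism $\Phi^{\beta\alpha}_*:HM_*(\mathcal Q^\alpha)\to HM_*(\mathcal Q^\beta)$, and $\Phi_*^{\gamma\beta}\circ\Phi_*^{\beta\alpha}=\Phi_*^{\gamma\alpha}$. The resulting group*
$$HI_*(S,\phi):=\varprojlim HM_*(\mathcal Q)$$
*is finitely generated, vanishes outside the degrees $0,\dots,m$, and is zero if $S=\varnothing$.*

*(iii) For every block $B$ of $S$ one has $HI_*(S,\phi)\cong H_*(B,B_-)$.*

*(iv) A continuation from $(S^\alpha,\phi^\alpha)$ to $(S^\beta,\phi^\beta)$ determines an isomorphism $HI_*(S^\alpha,\phi^\alpha)\cong HI_*(S^\beta,\phi^\beta)$.*

*(v) The sets $S_i$ of a Morse decomposition of $S$ are isolated, and the Poincaré polynomials of $HI_*$ satisfy*
$$\sum_{i\in I}P_t(S_i,\phi)=P_t(S,\phi)+(1+t)Q_t,$$
*where $Q_t$ has non-negative integer coefficients.*

### 1.3. The method and earlier work

For $D\subset M$ and $0\le T\le\infty$, let $D_T$ be the set of points whose forward orbit stays in $D$ up to time $T$. Thus $N_\infty$ is the stable set of $S$ in $N$. The proof is organized around the group
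$$H_*(N_T,\,N_T\setminus N_\infty),\qquad T\text{ large}. \tag{1.1}$$
It is defined for any isolating neighborhood, and different neighborhoods are compared by inclusion. For a block it equals $H_*(B,B_-)$. For a Morse-Smale flow the stable set is a union of stable manifolds, and removing these in order of index produces the Morse complex.

The proof in [RV] uses Wilson–Yorke blocks, Lyapunov functions of attractor-repeller pairs, gluing, continuation maps on higher dimensional systems, and a filtration by blocks. A shorter route can be assembled from the literature. One deforms $\phi$ to a gradient flow as in Reineck [Re], applies the invariance and continuation theorems for the Conley index [Co, Sa1], and then applies the theorem that the Morse complex computes this index [Fl, Sa2]. That route still requires index pairs, equivalences between their quotients, index filtrations, and a computation of the connecting map for each pair of critical points. With (1.1) none of these is needed. Besides elementary topology we use only the four textbook facts in Section 4.1.

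Several ideas are borrowed.

- Weighted integrals along orbits are a classical source of Lyapunov functions, cf. [Co]. Cutting out a stable block by two monotone functions follows [WY] and [RS].
- Descriptions of the index without index pairs are due to Robbin and Salamon [RS], through the unstable set, and to Sánchez-Gabites [SG] and Morita [Mo]. The group (1.1) is a singular counterpart on the stable side. The time shift in Lemma 3.2 is of the kind used in [Sa1] and [Mo].
- Lemma 3.3 rests on Ważewski's retraction, and Lemma 5.1 is Reineck's deformation.
- Obtaining the Morse complex from a cellular filtration goes back to Thom [Th] and Milnor [Mi]. The closest version, with open sets, is that of Abbondandolo and Majer [AM].

What we add is the use of (1.1) for all parts of the theorem, together with the formula (2.1), which gives smooth Lyapunov functions and stable blocks at once.

## 2. Isolating blocks and Lyapunov functions

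Each assertion of Theorem 1.1 involves the data only near finitely many compact sets. Enclose these sets in the interior of a compact $m$-dimensional submanifold, replace $M$ by the double of that submanifold, and extend vector fields, functions and metrics using cut-offs. **From now on $M$ is closed.** The groups and isomorphisms below depend only on the data on the isolating neighborhoods, so the extension is immaterial. Smooth vector fields carry the $C^0$-norm.

**Lemma 2.1.** *Let $N$ be compact and let $U\supset\operatorname{Inv}(N,\phi)$ be open. There is $T>0$ such that $\phi([-T,T],p)\subset N$ implies $p\in U$. Moreover $\operatorname{Inv}(N,Y)\subset U$ for all vector fields $Y$ near $X$.*

*Proof.* The open sets $\{p\mid\phi([-T,T],p)\not\subset N\}$ increase with $T$ and cover the compact set $N\setminus U$, so one of them contains it. Then $\max_{|t|\le T}\operatorname{dist}(\phi_t(p),N)$ has a positive lower bound on $N\setminus U$. By Gronwall's inequality it stays positive for the flows of nearby fields. ∎

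Let $N$ be an isolating neighborhood of $S$. Choose a smooth function $\chi\ge0$ with $\chi^{-1}(0)=N$, and put
$$u=\int_0^\infty e^{-t^2}\,\chi\circ\phi_t\,dt,\qquad v=\int_0^\infty e^{-t^2}\,\chi\circ\phi_{-t}\,dt. \tag{2.1}$$

**Lemma 2.2.** *The functions $u,v\ge0$ are smooth, $\{u=0\}=N_\infty$, and $\{u=v=0\}=S$. On $N$ one has $Xu\ge0$, with equality exactly where $u=0$, and $Xv\le0$, with equality exactly where $v=0$.*

*Proof.* Composition with $\phi_s$, $|s|\le1$, is a uniformly bounded operator on $C^k(M)$. Hence $\|\chi\circ\phi_t\|_{C^k}$ grows at most exponentially in $|t|$, and the integrals converge in every $C^k$. The zero sets are read off from (2.1). Integration by parts gives
$$Xu=-\chi+\int_0^\infty 2t\,e^{-t^2}\,\chi\circ\phi_t\,dt .$$
On $N$ the first term vanishes, and the integral is positive exactly where $u$ is. Reversing time gives the statement for $v$. ∎

**Proposition 2.3.** *(i) The function $v-u$ is a Lyapunov function on $N$.*

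*(ii) There are a compact pair $(B,B_-)$ in $N$ and an open ball $\mathcal U$ about $X$ such that, for every $Y\in\mathcal U$, the set $B$ is a block with exit set $B_-$ and $\operatorname{Inv}(B,Y)=\operatorname{Inv}(N,Y)$.*

*Proof.* Part (i) is immediate from Lemma 2.2. For (ii), note that $u+v>0$ on the compact set $M\setminus\operatorname{Int}N$. So for small $\epsilon>0$,
$$B=\{u\le\epsilon,\ v\le\epsilon\}\subset\operatorname{Int}N .$$
For $Y$ near $X$ we have $Yu>0$ on $B\cap\{u=\epsilon\}$ and $Yv<0$ on $B\cap\{v=\epsilon\}$. The exit set is therefore $B_-=B\cap\{u=\epsilon\}$. By Lemma 2.1, also $\operatorname{Inv}(N,Y)\subset\{u<\epsilon,\ v<\epsilon\}\subset\operatorname{Int}B$ for $Y$ near $X$. ∎

## 3. Relative homology of blocks

We write $H_*(Z\mid A)=H_*(Z,Z\setminus A)$. By excision, if $A$ is closed in $Z$, then $Z$ may be replaced by any neighborhood of $A$ in $Z$.

Section 3.1 and the first statement of Lemma 2.1 hold for continuous flows on compact metric spaces. We shall also apply them on $M\times[0,1]$.

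### 3.1. Homology along the stable set

Call a set $D$ *admissible* for $S$ if $\operatorname{Inv}(\overline D,\phi)=S\subset\operatorname{Int}D$. Isolating neighborhoods and their interiors are admissible.

Call a finite time $T$ *large* for $D$ if $\phi([-T,T],p)\subset\overline D$ implies $p\in\operatorname{Int}D$. Such times exist by Lemma 2.1. If $T$ is large, then a forward orbit contained in $\overline D$ lies in $\operatorname{Int}D$ from time $T$ on. This has two consequences:

- $D_\infty=D_T\cap(\overline D)_\infty$ is closed in $D_T$;
- for $T\le T'<\infty$, the set $D_{T'}$ is a neighborhood of $D_\infty$ in $D_T$.

By excision, the inclusions therefore identify the following groups for all large $T$.

**Definition 3.1.** For admissible $D$ and large $T$, set $h_*(D,\phi)=H_*(D_T\mid D_\infty)$.

**Lemma 3.2.** *If $D'\subset D$ are admissible for $S$, then inclusion induces an isomorphism $h_*(D',\phi)\to h_*(D,\phi)$.*

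*Proof.* Choose $T$ such that $\phi([-T,T],p)\subset\overline D$ implies $p\in\operatorname{Int}D'$. Then $T$ is large for both sets, $D'_T\cap D_\infty=D'_\infty$, and $\phi_T(D_{3T})\subset D'_T$. For $p\in D_{3T}$ and $0\le s\le T$, the point $\phi_s(p)$ lies in $D_T$, and it lies in $D_\infty$ only if $p$ does. The same holds for $D'$.

Regard each of the following sets as a pair, relative to the complement of $D'_\infty$ or $D_\infty$. We obtain maps of pairs
$$D'_{3T}\hookrightarrow D_{3T}\xrightarrow{\ \phi_T\ }D'_T\hookrightarrow D_T .$$
Both composites of two consecutive arrows are homotopic to inclusions, through the maps $\phi_s$. They thus induce the identity maps of $h_*(D',\phi)$ and $h_*(D,\phi)$. ∎

The intersection of two admissible sets for $S$ is admissible. Lemma 3.2 therefore identifies all the groups $h_*(D,\phi)$ coherently with a single group $h_*(S,\phi)$.

**Lemma 3.3.** *For a block $B$ and large $T$, the inclusions induce isomorphisms*
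$$H_*(B,B_-)\longrightarrow H_*(B\mid B_\infty)\longleftarrow H_*(B_T\mid B_\infty)=h_*(B,\phi).$$

*Proof.* Let $\tau(p)=\sup\{t\mid p\in B_t\}\in[0,\infty]$ be the exit time of $p\in B$. The sets
$$\{\tau\ge t\}=B_t,\qquad\{\tau\le t\}=\{p\in B\mid\phi([0,t],p)\cap B_-\neq\varnothing\}$$
are closed, so $\tau$ is continuous. Hence $(s,p)\mapsto\phi(s\tau(p),p)$, $0\le s\le 1$, is a deformation retraction of $B\setminus B_\infty$ onto $B_-$. This gives the first isomorphism. The second is excision, since $B_T$ contains the neighborhood $\{\tau>T\}$ of $B_\infty$. ∎

### 3.2. Continuation

Let $\mathcal X(N)$ be the set of smooth vector fields for which $N$ is an isolating neighborhood. It is open by Lemma 2.1.

**Proposition 3.4.** *The groups $h_*(N,Y)$ form a local system on $\mathcal X(N)$. In particular, a path in $\mathcal X(N)$ from $Y_0$ to $Y_1$ determines an isomorphism $h_*(N,Y_0)\to h_*(N,Y_1)$, which depends only on the homotopy class of the path with fixed end points.*

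*Proof.* The balls $\mathcal U$ of Proposition 2.3 cover $\mathcal X(N)$. On such a ball, Lemmas 3.2 and 3.3 give trivializations
$$b_Y:H_*(B,B_-)\xrightarrow{\ \cong\ }h_*(N,Y),\qquad Y\in\mathcal U .$$
We must show that the transition maps are constant. Equivalently, for $Y_0,Y_1\in\mathcal U$ the map $b_{Y_1}b_{Y_0}^{-1}$ must not depend on $\mathcal U$ and $B$.

Put $J=[0,1]$ and $Y_s=(1-s)Y_0+sY_1\in\mathcal U$. Let $\tilde\phi$ be the flow on $M\times J$ that follows $Y_s$ on $M\times\{s\}$. Then $B\times J$ is a block for $\tilde\phi$, with exit set $B_-\times J$ and with the same invariant set as $N\times J$. All maps in Lemmas 3.2 and 3.3 come from inclusions, so the embedding $p\mapsto(p,s)$ gives a commutative square
$$\begin{array}{ccc}H_*(B,B_-)&\xrightarrow{\ b_{Y_s}\ }&h_*(N,Y_s)\\ \downarrow{\scriptstyle j_s}&&\downarrow{\scriptstyle i_s}\\ H_*(B\times J,B_-\times J)&\xrightarrow{\ \cong\ }&h_*(N\times J,\tilde\phi).\end{array}$$
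The map $j_s$ is an isomorphism independent of $s$. Hence $i_s$ is an isomorphism and $b_{Y_1}b_{Y_0}^{-1}=i_1^{-1}i_0$. The right-hand side involves only $N$, $Y_0$ and $Y_1$. ∎

We call the isomorphism determined by a path *transport*.

## 4. Morse homology

### 4.1. Standard facts

**(F1) Stable manifolds** ([We, §2.2], [AM, §1.7]). At a non-degenerate critical point $x$, the sets $W^u(x)$ and $W^s(x)$ are embedded contractible submanifolds of dimensions $|x|$ and $m-|x|$, transverse at $x$. The point $x$ is asymptotically stable for the flow on $W^s(x)$.

**(F2) Genericity** ([Sm], [Sch], [AM, §2.12]). On a closed manifold, Morse functions are $C^\infty$-dense. For a given Morse function, the metrics that make its gradient flow Morse-Smale are $C^0$-dense.

**(F3) Thom isomorphism** ([Br, VI.11], cf. [Mi, §6]). Let $Z$ be a cooriented submanifold of codimension $k$ in a manifold $F$. Suppose $Z$ is closed as a subset and has finitely many components, all contractible. Then $H_*(F\mid Z)$ is concentrated in degree $k$, where it is free on the components. The class of a compact oriented $k$-dimensional submanifold, transverse to $Z$ and with boundary off $Z$, has as coordinates its intersection numbers with the components.

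**(F4) Cellular filtrations** ([Do, V.1]). Let $F_{-1}\subset F_0\subset\dots\subset F_m$ satisfy $H_j(F_k,F_{k-1})=0$ for $j\ne k$. Then the groups $H_k(F_k,F_{k-1})$, with the connecting maps of the triples, form a chain complex. Its homology is naturally isomorphic to $H_*(F_m,F_{-1})$.

### 4.2. The Morse complex

Let $(f,g)$ be Morse-Smale on $N$, with negative gradient flow $\psi$, and put $D=\operatorname{Int}N$. There are finitely many critical points in $N$, and every half-orbit in $N$ converges to one of them. Thus $D_\infty$ is the disjoint union of the sets
$$W(x)=D_\infty\cap W^s(x).$$
By transversality, a non-constant orbit in $N$ from $x$ to $y$ forces $|x|>|y|$.

**Lemma 4.1.** *(i) The set $W(x)$ is open in $W^s(x)$ and contractible.*

*(ii) If $x\ne y$ and $W(x)$ meets $\overline{W(y)}$, then $|x|>|y|$.*

*Proof.* (i) By (F1), $W(x)$ contains an open ball $E$ about $x$ in $W^s(x)$. So $W(x)=\bigcup_{t\ge0}D_t\cap\psi_{-t}(E)$ is open in $W^s(x)$. The flow carries each compact subset of $W(x)$ into $E$ without leaving $W(x)$. Hence the manifold $W(x)$ is weakly contractible, and so contractible.

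(ii) The compact set $K=\overline{W(y)}\subset N$ is forward invariant, so it contains $x$. We show by induction on $|x|$ that every critical point $x\neq y$ in $K$ has $|x|>|y|$.

Take a closed ball $O\subset N$ about $x$ with no other critical point, and points $p_n\in W(y)$ tending to $x$. The orbit of $p_n$ first meets $\partial O$ at a point $q_n$, after a time that tends to infinity. A limit point $q\in K\cap\partial O$ of the $q_n$ therefore has its backward orbit in $O$, and this orbit tends to $x$. The forward orbit of $q$ stays in $K$ and tends to a critical point $z\in K$. Hence $|x|>|z|$. By induction, $z=y$ or $|z|>|y|$. ∎

**Theorem 4.2.** *The counts $n_N(x,y)$ are finite, $\partial^2=0$, and there is a canonical isomorphism $HM_*(f,g,N,\mathfrak o)\cong h_*(N,\psi)$.*

*Proof.* Fix a large $T$ for $D$. The set $D_T$ is open in $M$, and $D_\infty$ is closed in it. By Lemma 4.1(ii) the sets
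$$F_k=D_T\setminus\bigcup_{|x|>k}W(x)$$
are open, and each $W(x)$ with $|x|=k$ is closed in $F_k$. These $W(x)$ make up $F_k\setminus F_{k-1}$. By Lemma 4.1(i) and (F3), $H_*(F_k,F_{k-1})$ is concentrated in degree $k$, where it equals $C_k(f,N)$.

Let $|x|=k$, and take the disc $\Delta(x)$ so small that it lies in $D_T$. A point of $\Delta(x)$ belongs to $W(y)$ exactly when its whole orbit lies in $N$ and ends at $y$; here we use $\operatorname{Inv}(N,\psi)\subset D$. For a point other than $x$ this forces $|y|<k$. So $\Delta(x)$ lies in $F_k$ and meets $F_k\setminus F_{k-1}$ only at $x$, transversally and with sign $+1$. It therefore represents $\langle x\rangle$.

The connecting map sends $\langle x\rangle$ to the class of the sphere $\partial\Delta(x)$ in $H_{k-1}(F_{k-1},F_{k-2})$. Let $|y|=k-1$. The sphere is transverse to $W(y)$, because $W^u(x)$ is and the flow is tangent to $W(y)$. The intersection is finite, because $W(y)$ is closed in $F_{k-1}$. By (F3), the coefficient of $\langle y\rangle$ is $n_N(x,y)$.

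Thus the Morse complex is the complex of the filtration. By (F4), $\partial^2=0$ and the homology is
$$H_*(F_m,F_{-1})=H_*(D_T\mid D_\infty)\cong h_*(N,\psi).$$
The naturality in (F4) shows that this isomorphism does not depend on $T$. ∎

## 5. Morse-Conley-Floer homology

**Lemma 5.1.** *Let $f_\phi$ be a Lyapunov function on an isolating neighborhood $N$ of $S$, and let $e$ be a metric. Then $Y_s=(1-s)X-s\nabla_ef_\phi$ satisfies $\operatorname{Inv}(N,Y_s)\subset S$ for $0\le s\le1$. In particular $Y_s\in\mathcal X(N)$.*

*Proof.* On $S$ we have $Xf_\phi=0$. On $N\setminus S$ we have $Xf_\phi<0$, and hence $df_\phi\neq0$. So $Y_sf_\phi\le0$ on $N$, strictly on $N\setminus S$.

Along a $Y_s$-orbit contained in $N$ the function $f_\phi$ is monotone, so it is constant on each of the two limit sets. These sets are invariant, so $Y_sf_\phi$ vanishes on them, and they lie in $S$. As $f_\phi$ is constant on $S$, it is constant along the whole orbit. Hence the orbit lies in $S$. ∎

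*Proof of Theorem 1.1(i)–(iv).* (i) Proposition 2.3 gives a Lyapunov function $f_\phi$ on $N$. For any metric $e$, Lemma 5.1 gives $-\nabla_ef_\phi\in\mathcal X(N)$. By (F2) there are Morse-Smale pairs $(f,g)$ arbitrarily close to $(f_\phi,e)$ in $C^1\times C^0$. Since $\mathcal X(N)$ is open, the linear homotopy from such a pair to $(f_\phi,e)$ is isolated. So quadruples exist. The rest of (i) is in Theorem 4.2.

(ii) For a quadruple $\mathcal Q$, let $\Theta_{\mathcal Q}$ be the composite
$$HM_*(\mathcal Q)\cong h_*(N,-\nabla_gf)\cong h_*(N,-\nabla_ef_\phi)\cong h_*(N,X)=h_*(S,\phi).$$
The first isomorphism is Theorem 4.2. The second is transport along the homotopy of $\mathcal Q$, and the third is transport along the segment of Lemma 5.1. No further choice is made. Define
$$\Phi_*^{\beta\alpha}=\Theta_{\mathcal Q^\beta}^{-1}\circ\Theta_{\mathcal Q^\alpha}.$$
The composition law holds by construction, and the maps $\Theta_{\mathcal Q}$ identify
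$$HI_*(S,\phi)=h_*(S,\phi). \tag{5.1}$$
This group is the homology of a finitely generated complex in degrees $0,\dots,m$. If $S=\varnothing$, then $D=\varnothing$ is admissible and the group is zero.

(iii) Combine (5.1) with Lemma 3.3.

(iv) Use (5.1), transport along each path of the continuation, and apply Lemma 3.2 where two paths meet. ∎

**Remark 5.2.** In [RV] the homotopy to $(f_\phi,e)$ is only required to exist, and one is selected when the comparison maps are built. To use that convention here, fix one homotopy for each quadruple; by (5.1) the limit is the same.

The maps themselves do depend on the homotopy. Take the gradient flow of $f_\phi=\frac12(b^2-a^2)$ on $\mathbb R^2$, with $N$ the unit disc. Rotation through $\pi/2$ and through $-\pi/2$ gives two isolated homotopies between $f_\phi$ and $-f_\phi$. The reflection $b\mapsto-b$ interchanges them. It fixes the Morse generator of $f_\phi$ and reverses that of $-f_\phi$, so the two isomorphisms have opposite signs.

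**Remark 5.3.** Suppose two quadruples share the same $N$. Lemma 5.1 applies to all convex combinations of their Lyapunov functions and metrics. By Proposition 3.4, $\Phi^{\beta\alpha}_*$ is then transport along the path of gradient fields used in [RV, §4.2]. There the map is realized by counting orbits on $M\times\mathbb S^1$. We neither need nor prove such a chain-level formula.

## 6. Morse decompositions

*Proof of Theorem 1.1(v).* We use induction on the size of $I$. If $I$ is empty, so is $S$. Otherwise let $R$ be a Morse set whose index is maximal in $I$. We cut a block for $S$ into a block for $R$ and a block containing the other Morse sets.

Inside an isolating neighborhood of $S$, choose a compact neighborhood $N'$ of $R$ that misses the other Morse sets. By maximality, every point of $S\setminus R$ has its $\omega$-limit set in one of those other sets. Hence $S\cap N'_\infty=R$, and $N'$ is an isolating neighborhood of $R$.

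Let $w$ be the function $u$ of (2.1) built from $N'$. It vanishes on $R$ and exceeds some $\epsilon>0$ on the compact set $S\setminus\operatorname{Int}N'$. By Proposition 2.3, $S$ has a block $B$ inside the open set $\operatorname{Int}N'\cup\{w>\epsilon\}$. Put
$$B^A=B\cap\{w\ge\epsilon\},\qquad B^R=B\cap\{w\le\epsilon\}\subset N'.$$
By Lemma 2.2, $Xw>0$ on $B^A\cap B^R$. So no orbit contained in $B^A$ or in $B^R$ meets this level, and both sets are blocks, with exit sets
$$B^A_-=B_-\cap B^A,\qquad B^R_-=(B_-\cap B^R)\cup(B^A\cap B^R).$$
The block $B^R$ isolates $R$. The remaining Morse sets form a Morse decomposition of $A=\operatorname{Inv}(B^A,\phi)$.

Consider the triple $B\setminus B_\infty\subset B\setminus B^R_\infty\subset B$. By Lemma 3.3 and excision,
$$H_*(B\mid B_\infty)\cong h_*(S,\phi),\qquad H_*(B\mid B^R_\infty)\cong H_*(B^R\mid B^R_\infty)\cong h_*(R,\phi).$$
For the third group, keep $B^A$ fixed and flow each point of $B^R\setminus B^R_\infty$ until it reaches $B^R_-$. The exit time is continuous and vanishes on $B^A\cap B^R$. So this is a deformation retraction of $B\setminus B^R_\infty$ onto $B^A\cup B_-$, and it preserves the complement of $B_\infty$. Orbits in $B$ cannot pass from $B^A$ into $\{w<\epsilon\}$, so $B^A\cap B_\infty=B^A_\infty$. As the closed set $B_-$ misses $B_\infty$, excision gives
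$$H_*(B\setminus B^R_\infty\mid B_\infty)\cong H_*(B^A\cup B_-\mid B^A_\infty)\cong H_*(B^A\mid B^A_\infty)\cong h_*(A,\phi).$$
By (5.1), the exact sequence of the triple reads
$$\cdots\to HI_{k+1}(R,\phi)\xrightarrow{\ \delta_{k+1}\ }HI_k(A,\phi)\to HI_k(S,\phi)\to HI_k(R,\phi)\to\cdots .$$
Counting ranks,
$$P_t(A,\phi)+P_t(R,\phi)=P_t(S,\phi)+(1+t)\sum_{k\ge0}(\operatorname{rank}\delta_{k+1})\,t^k .$$
The induction hypothesis, applied to $A$, completes the proof. ∎
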